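\documentclass[twoside]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\DeclareMathOperator{\Flag}{Flag}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Uniform approximation of numerically flat bundles\\ by line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
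\maketitle

\begin{abstract}
We show that a vector bundle on a smooth projective variety is numerically flat if and only if, after finite covers, it can be filtered by line bundles that are arbitrarily small on all curves at once. This strengthens a theorem of Langer, which controls the push-forwards of their first Chern classes. For every complex numerically flat bundle we determine the exponent with which the degrees of the covers have to grow. We also give a version for arbitrary vector bundles, and we classify the complex bundles that can be approximated in the sense of slopes.
\end{abstract}

\section*{Introduction}

A vector bundle $E$ on a smooth projective variety $X$ can always be filtered by line bundles after a finite cover, and it is natural to ask how closely these line bundles can reflect the positivity of $E$. For a semistable complex bundle on a curve, Parameswaran and Subramanian \cite{PS} found covers carrying subbundles whose normalized slopes approach the slope of $E$. Koley and Parameswaran \cite{KP} treated surfaces under additional hypotheses and conjectured a general statement. Langer \cite[Theorems 0.1 and 4.1]{La3} proved it in the following form. If $E$ is \emph{numerically flat}, that is, $E$ and $E^*$ are nef, and $A$ is ample, then there are finite covers $f_m$ such that $f_m^*E$ is filtered by line bundles $L_{i,m}$ with
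\begin{equation}\label{eq-langer}
\frac{(f_m)_*c_1(L_{i,m})}{\deg f_m}=\frac{\gamma_i}{m}\,c_1(A),\qquad \gamma_i\in\QQ .
\end{equation}

Formula \eqref{eq-langer} concerns an average over the sheets of $f_m$. If $\dim X\ge 2$, it does not control the degrees of $L_{i,m}$ on individual curves, and it also holds for some bundles that are not numerically flat (Example \ref{example}). In this paper we bound the line bundles themselves, and we find out how large the covers have to be.

\medskip

Let $X$ be a smooth projective variety of dimension $d\ge1$ over an algebraically closed field $k$, let $A$ be an ample line bundle, and let $E$ be a vector bundle of rank $r\ge 2$. A \emph{splitting cover} of $E$ is a finite surjective morphism $f:Y\to X$ from a smooth projective variety, together with a filtration
$$0=S_0\subset S_1\subset\dots\subset S_r=f^*E$$
by subbundles whose quotients $L_i=S_i/S_{i-1}$ are line bundles. We call it an \emph{$\epsilon$-approximation} if all the classes $\epsilon f^*c_1(A)\pm c_1(L_i)$ are ample. Then $|L_i\cdot\Gamma|<\epsilon\, f^*A\cdot\Gamma$ for every curve $\Gamma\subset Y$.

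\begin{theorem}\label{thm-main}
If $E$ is numerically flat, then there is a constant $C$ such that for every $m\ge1$ the bundle $E$ has a generically \'etale $\frac1m$-approximation $f:Y\to X$ with
$$\deg f\le C\,m^{\binom r2}.$$
It can be chosen so that each $f_*c_1(L_i)$ is numerically a rational multiple of $c_1(A)$. Conversely, a bundle that has an $\epsilon$-approximation for every $\epsilon>0$ is numerically flat.
\end{theorem}

Let $D_E(\epsilon)$ be the least degree of an $\epsilon$-approximation. Over $\CC$ a numerically flat bundle has a filtration with unitary flat quotients \cite[Theorem 1.18]{DPS}. Let $K$ be the closure of the monodromy group of the associated graded bundle $\gr E$. It is a compact Lie group, and we write $N(E)$ for the number of positive roots of its identity component $K^0$. Thus $0\le N(E)\le\binom r2$.

\begin{theorem}\label{thm-sharp}
Let $k=\CC$, let $E$ be numerically flat and put $N=N(E)$. There are constants $c,C>0$ such that for all $m\ge2$
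$$c\,\frac{m^{N}}{(\log m)^{2N}}\le D_E(1/m)\le C\,m^{N}.$$
If $E$ comes from a representation $\pi_1(X)\to\SU(r)$ with dense image and algebraic entries, then $D_E(1/m)\ge c\,m^{\binom r2}$. In particular, for every $r$ the bound in Theorem \ref{thm-main} is optimal up to the constant.
\end{theorem}

The lower bounds hold even for covers that satisfy only an averaged condition such as \eqref{eq-langer}. We do not know whether the logarithm can be removed for every $E$; this would follow from the conjectural spectral gap for dense subgroups of compact semisimple groups. Nor do we determine the exact exponent in positive characteristic, where it can be smaller (Remark \ref{rem-char-p}).

Without the degree bound, Theorem \ref{thm-main} is a limiting case of a statement about all vector bundles. The point of the next theorem is that the constant depends only on $r$ and $d$.

\begin{theorem}\label{thm-all}
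Let $E$ be any vector bundle, let $\delta$ be a $\QQ$-divisor such that $E\langle\delta\rangle$ is ample, and put $\theta=c_1(E)+r\delta$. Set $\nu=\binom r2$ and $c(r,d)=r^2(\nu+1)!\,d^{\nu}$. Then $E$ has a generically \'etale splitting cover on which all the classes
$$c(r,d)\,f^*\theta\pm\bigl(c_1(L_i)+f^*\delta\bigr)$$
are ample.
\end{theorem}

Finally, we return to approximation in the sense of slopes. For an ample divisor $H$, call $E$ \emph{$H$-approximable} if for every $\epsilon>0$ it has a splitting cover with
\begin{equation}\label{eq-slope}
\left|\frac{c_1(L_i)\cdot f^*H^{d-1}}{\deg f}-\mu_H(E)\right|<\epsilon\qquad(1\le i\le r).
\end{equation}
Langer showed that strong semistability together with $\Delta(E)H^{d-2}=0$ is sufficient for this, that semistability is necessary, and that the condition on $\Delta(E)$ is not necessary \cite[Corollary 4.2 and Section 5]{La3}. Over $\CC$ we find the exact condition.

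\begin{theorem}\label{thm-converse}
Let $k=\CC$. Then $E$ is $H$-approximable if and only if there is a finite \'etale cover $g:X'\to X$ such that $g^*E$ has a filtration by subbundles whose quotients are projectively unitary flat and have the same $g^*H$-slope.
\end{theorem}

In particular, a bundle that stays stable on all finite \'etale covers is $H$-approximable exactly when $\Delta(E)H^{d-2}=0$. Related flatness criteria, which assume pseudoeffectivity of a tautological class, are due to Nakayama \cite[Chapter IV]{Na}, H\"oring and Peternell \cite{HP}, and Langer \cite{La4}.

\medskip

As in \cite{La3}, our covers are complete intersections in a flag bundle. The new ingredient is the way we prove ampleness on them. On a multisection of bounded degree the tautological class is bounded by its norm. Applying this to a $q$-th Frobenius pull-back of $E$ gains a factor $q$, and the gain survives deformation because ampleness is open. In characteristic zero the reductions of $E$ need not be numerically flat. However, their first Frobenius pull-backs are bounded uniformly in $p$, and the equations that we obtain modulo $p$ can be lifted.

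The paper is organized as follows. Section 1 collects preliminary facts, and Section 2 contains the construction in positive characteristic. In Section 3 we prove Theorem \ref{thm-main} and the upper bound in Theorem \ref{thm-sharp}. Theorem \ref{thm-all} is proved in Section 4, the lower bounds in Section 5, and Theorem \ref{thm-converse} in Section 6.

\subsection*{Notation}

We keep $\nu=\binom r2$ throughout. Line bundles are often written additively and identified with their classes, and pull-backs from $X$ are often omitted. For $\QQ$-divisor classes on a projective scheme, $\alpha\le\beta$ means that $\beta-\alpha$ is nef, and $\alpha<\beta$ means that it is ample. For $\QQ$-twisted bundles $E\langle\delta\rangle$ see \cite[Section 6.2]{Laz}. The absolute Frobenius morphism is denoted by $F$.

\section{Preliminaries}

\subsection{Flag bundles}

Let $\pi:\Flag(E)\to X$ be the bundle of full flags. It has relative dimension $\nu$ and carries universal bundles $S_i$ and $L_i=S_i/S_{i-1}$. Put
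$$\tau_i=\det(\pi^*E/S_{r-i})\quad(0\le i\le r),\qquad \xi=\tau_1+\dots+\tau_{r-1}.$$
The line bundle $\xi$ is $\pi$-ample, and it is globally generated if $E$ is. Replacing $E$ by $E(B)$ replaces $\xi$ by $\xi+\nu B$. A splitting cover gives a morphism $Y\to\Flag(E)$, and we denote the pulled back classes by the same letters.

Suppose that $E\langle\delta\rangle$ is nef, and let $\theta=c_1(E)+r\delta$. The classes $\tau_i+i\delta$ are nef and their sum is $\xi+\nu\delta+\theta$. Since $L_i=\tau_{r-i+1}-\tau_{r-i}$, we obtain
\begin{equation}\label{eq-L}
\pm(L_i+\delta)\le \xi+\nu\delta+\theta .
\end{equation}
In particular, if $E$ is numerically flat, then $\pm L_i\le\xi$. We will also use that a nef and $\pi$-ample class becomes ample after adding an ample class from $X$.

The push-forward of a homogeneous polynomial of degree $\nu+1$ in the $L_i$ is a universal multiple of $c_1(E)$ (see \cite[Theorem 1.1]{DP}). For $(\xi-\frac\nu r c_1(E))^{\nu+1}$ this multiple is zero, because the class does not change when $E$ is twisted. As $\xi^\nu=\nu!$ on the fibres, it follows that
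\begin{equation}\label{eq-push}
\pi_*\xi^{\nu+1}=b\,c_1(E),\qquad b=(\nu+1)!\,\nu/r .
\end{equation}

\subsection{Frobenius pull-backs of numerically flat bundles}

If $k$ has characteristic zero, a \emph{model} of finitely many objects over $k$ is a spreading out over a finitely generated ring $R\subset k$ that is smooth over $\ZZ$. A \emph{reduction}, indicated by a subscript $s$, is the base change to a point $s\in(\Spec R)(\overline{\mathbb F}_p)$. Such points exist for all but finitely many $p$, and they lift to $W_2(\overline{\mathbb F}_p)$. After localizing $R$, all reductions inherit smoothness, connectedness of fibres, ampleness, global generation and slope semistability of any given finite set of objects. Intersection numbers are unchanged. Hence numerical triviality of a divisor $\alpha$ is inherited too, since it is equivalent to $\alpha A^{d-1}=\alpha^2A^{d-2}=0$.

Part (a) of the next lemma is well known (cf.\ \cite{La2}).

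\begin{lemma}\label{lem-bounded}
Let $E$ be numerically flat. After replacing $A$ by a very ample multiple, the following holds.
\begin{enumerate}
\item[(a)] In characteristic $p$, the bundle $(F^e)^*E\otimes A$ is globally generated for all $e\ge0$.
\item[(b)] In characteristic zero, there is a model such that $F^*E_s\otimes A_s$ is globally generated for all reductions.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $A$ is very ample and that $T_X\otimes A$ is globally generated. We use Langer's boundedness theorem \cite[Theorems 4.2 and 4.4]{La1}: on the geometric fibres of a smooth polarized projective family, over a base of finite type over a field or over $\ZZ$, the vector bundles with a fixed Hilbert polynomial and with $\mu_{\max}$ bounded above form a bounded family. A single twist then makes all of them globally generated.

A numerically flat bundle is slope semistable and has numerically trivial Chern classes (see \cite{DPS} and \cite[Theorem 4.1 and Proposition 5.1]{La2}). Frobenius multiplies $\mathrm{ch}_i$ by $p^i$, so by Riemann--Roch the bundles $(F^e)^*E$ in (a) and $F^*E_s$ in (b) have the Hilbert polynomial of $\cO_X^{\oplus r}$. In case (a) they are numerically flat, so $\mu_{\max}=0$.

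In case (b), $E_s$ is semistable of slope $0$. Let $G$ be a nonzero proper step of the Harder--Narasimhan filtration of $F^*E_s$. By Cartier descent, the canonical connection does not preserve $G$, so it induces a nonzero map $G\to(F^*E_s/G)\otimes\Omega_{X_s}$. Since $\Omega_{X_s}$ embeds into a sum of copies of $A_s$, consecutive slopes of the filtration differ by at most $A^d$. Thus $\mu_{\max}(F^*E_s)\le(r-1)A^d$, independently of $s$.
\end{proof}

\subsection{Complete intersections}

In this subsection $\pi:P\to X$ is a smooth projective morphism with connected fibres $P_x$ of dimension $N\ge1$.

\begin{lemma}\label{lem-norm}
Let $\eta$ be a globally generated and $\pi$-ample line bundle on $P$, and let $l\ge d$. Then there are $N$ sections of $l\eta$ whose zero scheme $Z$ is finite over $X$. On any such $Z$ we have
$$\eta\le l^N\,\pi^*\pi_*(\eta^{N+1}).$$
\end{lemma}

\begin{proof}
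Let $V=H^0(P,l\eta)$. If $\Gamma$ is a subvariety of positive dimension in a fibre, then $\eta$ has sections $u,w$ whose ratio is not constant on $\Gamma$. The sections $u^iw^{l-i}$ are linearly independent on $\Gamma$, so vanishing on $\Gamma$ imposes at least $l+1>d$ conditions on $V$. Suppose that $j<N$ sections have been chosen, with zero scheme $Z_j$ having all fibres of pure dimension $N-j$. The pairs $(x,t)\in X\times V$ such that $t$ vanishes on a component of $(Z_j)_x$ form a closed set of dimension less than $\dim V$. So a general $t$ cuts down every fibre, and the first assertion follows by induction.

Let $\gamma:T\to Z$ be a nonconstant morphism from a smooth projective curve. The subscheme $Z\times_XT$ of the smooth variety $P\times_XT$ is finite over $T$ and is defined by $N$ equations. So it is an effective $1$-cycle of class $(l\eta)^N$. One of its components is the section given by $\gamma$. Since $\eta$ is nef,
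$$\deg\gamma^*\eta\le\eta\cdot[Z\times_XT]=l^N\deg(\pi\gamma)^*\pi_*(\eta^{N+1}).\qedhere$$
\end{proof}

Let $M$ be a very ample line bundle and $\alpha$ a $\QQ$-divisor on $P$. Call an $N$-tuple of sections of $M$ \emph{good} if its zero scheme is finite over $X$ and $\alpha$ is ample on it.

\begin{lemma}\label{lem-deform}
Assume that a good tuple exists, or that $k$ has characteristic zero and some reduction has a good tuple and satisfies $H^1(P_s,M_s)=0$. Then the zero scheme $Y$ of a general $N$-tuple of sections of $M$ is a smooth variety, the map $Y\to X$ is finite and generically \'etale of degree $M^N\cdot P_x$, and $\alpha|_Y$ is ample.
\end{lemma}

\begin{proof}
In a proper family, finiteness of a morphism and ampleness of a line bundle are open conditions on the base. So good tuples form an open set. In the second case, cohomology and base change shows that near $s$ the spaces $H^0(M)^{\oplus N}$ on the fibres of the model form a vector bundle. Its total space is irreducible, and the good tuples form a nonempty open subset of it. This subset meets the generic fibre. In both cases a general tuple over $k$ is therefore good. By Bertini's theorems $Y$ is smooth and irreducible, and it meets a fixed fibre $P_x$ transversally. This gives the remaining claims.
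\end{proof}

\section{Multisections via the Frobenius morphism}

In this section and the next, $P\subset\Flag(E)$ is a closed subvariety that is smooth over $X$, with connected fibres of dimension $N\ge1$. We write $\pi$ and $\xi$ also for their restrictions to $P$, and we put $v=\xi^N\cdot P_x$.

\begin{proposition}\label{prop-frob}
Let $k$ have characteristic $p$, let $q=p^e$, and let $B$ be a divisor such that $(F^e)^*E\otimes\cO_X(B)$ is globally generated. Then $\eta=q\xi+\nu B$ is globally generated on $P$. For every $l\ge d$ there are $N$ sections of $l\eta$ whose zero scheme $Z$ is finite over $X$ and on which
\begin{equation}\label{eq-key}
\eta\le l^N\bigl(q\,\pi_*\xi^{N+1}+(N+1)\nu v\,B\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $\pi':P'\to X$ be the base change of $\pi$ by $F^e:X\to X$. It is a subvariety of
$$\Flag\bigl((F^e)^*E\bigr)=\Flag\bigl((F^e)^*E\otimes\cO_X(B)\bigr).$$
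Let $\eta'$ be the restriction to $P'$ of the line bundle $\xi$ attached to $(F^e)^*E\otimes\cO_X(B)$. It is globally generated and $\pi'$-ample. The relative Frobenius morphism $\phi:P\to P'$ is a finite $X$-morphism of degree $q^N$, and $\phi^*\eta'=\eta$. Hence
$$\pi'_*(\eta'^{\,N+1})=q^{-N}\pi_*(\eta^{N+1})=q\,\pi_*\xi^{N+1}+(N+1)\nu v\,B .$$
Now apply Lemma \ref{lem-norm} to $\eta'$ and pull the sections back by $\phi$.
\end{proof}

\section{Uniform approximation of numerically flat bundles}

\begin{proposition}\label{prop-upper}
Let $E$ be numerically flat, in any characteristic, and assume that $\pi_*\xi^{N+1}\equiv0$ for the subvariety $P\subset \Flag(E)$. Then there is a constant $C$ such that for every $m\ge1$ some complete intersection $Y\subset P$ is a generically \'etale $\frac1m$-approximation of degree at most $Cm^N$.
\end{proposition}

\begin{proof}
Replacing $A$ by a multiple affects only $C$, so we may assume that Lemma \ref{lem-bounded} holds for $A$. The class $\xi+A$ is ample on $P$. Choose $j>0$ such that $j(\xi+A)-K_P$ is ample. By Fujita's vanishing theorem \cite[Theorem 1.4.35 and Remark 1.4.36]{Laz} and Castelnuovo--Mumford regularity, there is $l\ge\max(d,j)$ such that the sum of $l(\xi+A)$ and any nef line bundle is very ample. Then
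$$M_q=l(q\xi+2\nu A)$$
is very ample for all $q\ge1$. Put
$$c_0=2\nu(N+1)v\,l^N+1,\qquad \alpha_q=c_0A-q\xi .$$
We claim that Lemma \ref{lem-deform} applies to $(M_q,\alpha_q)$ whenever $q$ is a power of the characteristic or, in characteristic zero, a sufficiently large prime.

In characteristic $p$, use Proposition \ref{prop-frob} with $B=2A$. It gives $N$ sections of $M_q$ with $q\xi\le(c_0-1)A$ on their zero scheme $Z$. As $Z$ is finite over $X$, the class $A$ is ample on $Z$, and so is $\alpha_q$.

In characteristic zero, take a model as in Lemma \ref{lem-bounded}(b) that includes $P$, and a reduction of characteristic $q=p>\dim P$. The same argument gives a good tuple on $P_s$. Moreover, $p\xi+\nu A$ is nef on $P_s$, by Proposition \ref{prop-frob} with $B=A$. Therefore
$$M_p-K_P=\Bigl(l-\frac jp\Bigr)(p\xi+\nu A)+\bigl(j(\xi+A)-K_P\bigr)+\Bigl(l\nu-j+\frac{j\nu}p\Bigr)A$$
is ample on $P_s$. Kodaira vanishing holds for smooth projective varieties of dimension less than $p$ that lift to $W_2$ \cite[Corollaire 2.8]{DI}. So $H^1(P_s,M_p)=0$, which proves the claim.

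For each such $q$ we get a generically \'etale splitting cover $Y\subset P$ of degree $v(lq)^N$. On $Y$ we have
$$\pm L_i\le\xi<\frac{c_0}q\,A$$
by \eqref{eq-L}. It remains to take the least admissible $q\ge c_0m$. This is $O(m)$, by Bertrand's postulate in characteristic zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By \eqref{eq-push}, Proposition \ref{prop-upper} applies to $P=\Flag(E)$, with $N=\nu$. The class $\pi_*(L_i\cdot\xi^\nu)$ is a multiple of $c_1(E)\equiv0$. Expanding $f_*L_i=\pi_*(L_i\cdot M_q^\nu)$ as in \cite{La3}, we therefore get $f_*L_i/\deg f\equiv(\gamma_i/q)A$ with $\gamma_i\in\QQ$ independent of $q$.

Conversely, on an $\epsilon$-approximation with $\epsilon$ rational, the twisted bundles $f^*E\langle\epsilon A\rangle$ and $f^*E^*\langle\epsilon A\rangle$ are extensions of ample twisted line bundles. So $E\langle\epsilon A\rangle$ and $E^*\langle\epsilon A\rangle$ are nef. Letting $\epsilon\to0$ shows that $E$ is numerically flat.
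\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm-sharp}]
By \cite[Corollary 3.10 and the discussion after it]{Si}, $E$ has a flat connection that preserves a filtration and induces unitary connections on the quotients. Let $G\subset\mathrm{GL}(E_x)$ be the Zariski closure of its monodromy. After a fixed finite \'etale cover we may assume that $G$ is connected. The image of $G$ in $\mathrm{GL}(\gr E_x)$ is the complexification of $K$, and the kernel is unipotent. So the variety of Borel subgroups of $G$ has dimension $N=N(E)$.

Let $O$ be a closed $G$-orbit in $\Flag(E_x)$. Its stabilizers are solvable and parabolic, so they are Borel subgroups and $\dim O=N$. Parallel transport of $O$ defines a subvariety $P\subset\Flag(E)$ that is smooth over $X$. The bundles $\pi_*\cO_P(n\xi)$ are flat, so their first Chern classes are numerically trivial. By Grothendieck--Riemann--Roch these classes equal
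$$\frac{n^{N+1}}{(N+1)!}\,\pi_*\xi^{N+1}+O(n^N)$$
for large $n$. Hence $\pi_*\xi^{N+1}\equiv0$. If $N\ge1$, Proposition \ref{prop-upper} applies. If $N=0$, then $P$ is a section with $\xi\equiv0$, so it is an $\epsilon$-approximation for all $\epsilon$ by \eqref{eq-L}.
\end{proof}

\begin{remark}\label{rem-char-p}
In characteristic $p$, inseparable covers can do better. Take $P=\Flag(E)$ and $B=2A$ in the proof of Proposition \ref{prop-frob}. A general complete intersection of $\nu$ members of $|l\eta'|$ is a $c_0$-approximation of $(F^e)^*E$ of bounded degree. Composing it with $F^e$ gives a $(c_0/q)$-approximation of $E$ of degree $O(q^d)$. So $D_E(1/m)=O(m^{\min(d,\nu)})$.
\end{remark}

\section{Arbitrary vector bundles}

For a general bundle, boundedness is replaced by the following lemma. The use of the Frobenius trace to gain positivity at the cost of a determinant twist is not new (cf.\ \cite{Mo}).

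\begin{lemma}\label{lem-trace}
Let $k$ have characteristic $p$ and let $E\langle\delta\rangle$ be ample. For all large $q=p^e$ there are integral combinations $B_q$ of $\det E$ and a fixed multiple of $\delta$ such that $(F^e)^*E\otimes\cO_X(B_q)$ is globally generated and $B_q/q\to c_1(E)+(r+1)\delta$.
\end{lemma}

\begin{proof}
Let $n=q(r+1)-r$. Twist the trace of the relative Frobenius morphism $\PP(E)\to\PP((F^e)^*E)$ by $\cO(r+1)$ and push it forward to $X$. This gives a map
$$\Sym^nE\otimes\det E\longrightarrow(F^e)^*(E\otimes\det E).$$
In a local frame $x_1,\dots,x_r$ of $E$ it sends $x_i^q(x_1\cdots x_r)^{q-1}$ to the $i$-th basis vector, so it is surjective. Choose $t>0$ such that $t\delta$ is integral. By ampleness, $\Sym^nE\otimes\cO_X(\lfloor n/t\rfloor t\delta)$ is globally generated for large $n$. So we can take $B_q=(q-1)\det E+\lfloor n/t\rfloor t\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-all}]
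Let $P=\Flag(E)$. If $k$ has characteristic zero, fix one reduction on which $E\langle\delta\rangle$ is ample, and work there for the moment. The class $\theta$ is ample. Apply Proposition \ref{prop-frob} with $l=d$ and $B=B_q$. By \eqref{eq-push}, the right hand side of \eqref{eq-key} is $d^\nu b\,(qc_1(E)+rB_q)$. Moreover,
$$\frac{\eta}{q}=\xi+\nu\delta+\nu\theta+o(1),\qquad c_1(E)+\frac rqB_q=(r+1)\theta+o(1),$$
where the error terms are classes on $X$. Hence, for large $q$, the line bundle $\eta$ is ample on $P$, and on $Z$ we have
$$\xi+\nu\delta+\theta<\bigl(d^\nu(r+1)b+1\bigr)\theta\le c(r,d)\,\theta .$$
Fix such a $q$. The line bundle $\eta$ is defined over $k$ and is ample there too. Replace the equations of $Z$ by their $u$-th powers, which changes neither finiteness nor ampleness. For large $u$, the line bundle $M=ud\eta$ is very ample, and $H^1(M)=0$ on the chosen reduction. Lemma \ref{lem-deform} now gives a generically \'etale splitting cover over $k$ on which $\xi+\nu\delta+\theta<c(r,d)\theta$. We conclude by \eqref{eq-L}.
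\end{proof}

\section{Lower bounds for the degree}

In this section $k=\CC$. The proof is a quantitative form of the argument behind Mumford's example of a strictly nef line bundle that is not ample (cf.\ \cite[Proposition 1.3]{HP}). Stability of symmetric powers is replaced by expansion of the monodromy, in the spirit of the gonality bounds in \cite{EHK}.

We need two known results. Let $\bar K$ be a compact connected semisimple Lie group, and let $\Sigma\ni1$ be a finite symmetric set that generates a dense subgroup. By Varj\'u's theorem \cite[Theorem 6]{Va}, there is $c>0$ such that the operator of averaging over $\Sigma$ has norm at most $1-c/\log^2(t+2)$ in every nontrivial irreducible representation whose highest weight has length at most $t$. Consequently, for every vector $u$ in a sum of such representations,
\begin{equation}\label{eq-gap}
\sum_{\gamma\in\Sigma}|\gamma u-u|^2\ge\kappa\,|u|^2\qquad\text{with }\kappa=\frac{c}{\log^2(t+2)} .
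\end{equation}
If $\bar K=\SU(r)$ and the elements of $\Sigma$ have algebraic entries, then \eqref{eq-gap} holds with $\kappa>0$ independent of $t$, by the theorem of Bourgain and Gamburd \cite[Theorem 1]{BG}.

\begin{lemma}\label{lem-poincare}
Let $T$ be a compact Riemann surface with a fixed metric, and let $\Sigma\subset\pi_1(T)$ be finite. There is a constant $C$ with the following property. If a unitary representation $U$ of $\pi_1(T)$ satisfies the inequality in \eqref{eq-gap} for some $0<\kappa\le1$, then every smooth section $\sigma$ of the associated flat bundle satisfies
$$\int_T|\sigma|^2\le\frac C\kappa\int_T|\nabla\sigma|^2 .$$
\end{lemma}

\begin{proof}
View $\sigma$ as an equivariant $U$-valued function on the universal cover. Choose a relatively compact connected domain $\Omega$ with smooth boundary that contains a fundamental domain $\Omega_0$ and the translates $\gamma\Omega_0$ for $\gamma\in\Sigma$. Let $u$ be the mean of $\sigma$ over $\Omega$. The Poincar\'e inequality on $\Omega$, applied to each coordinate, gives
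$$I:=\int_\Omega|\sigma-u|^2\le C_1\int_T|\nabla\sigma|^2$$
with $C_1$ independent of $U$. Integrate $|\gamma u-u|^2\le2|u-\sigma(z)|^2+2|\sigma(\gamma z)-u|^2$ over $z\in\Omega_0$ and sum over $\Sigma$. This gives $\kappa|u|^2\,\mathrm{vol}(T)\le4|\Sigma|I$. Finally, $\int_T|\sigma|^2\le2I+2|u|^2\,\mathrm{vol}(T)$.
\end{proof}

\begin{proposition}\label{prop-lower}
Let $E$ be numerically flat with $N=N(E)\ge1$. There is $c>0$ such that every splitting cover $f:Y\to X$ of degree $D$ satisfies
$$h:=\frac{\xi\cdot f^*A^{d-1}}{D}\ge\frac{c}{D^{1/N}\log^2(D+1)} .$$
If the monodromy is dense in $\SU(r)$ and has algebraic entries, the logarithm can be omitted.
\end{proposition}

\begin{proof}
\emph{Step 1: reduction to a unitary bundle on a curve.} Take the finite \'etale cover of $X$ on which $K$ is replaced by $K^0$. In it, fix a smooth curve $T$ that is a complete intersection of very ample multiples of $A$. By the Lefschetz theorem, the monodromy of $\gr E$ on $T$ is dense in $K^0$. The scheme $Y\times_XT$ is finite and flat of degree $D$ over $T$, and the degree of $\xi$ on it is $aDh$ for a constant $a$. So it has a component $Y'$, of degree $D'\le D$ over $T$, with $\xi\cdot Y'/D'\le ah$. We may therefore assume that $X$ is a curve and that the monodromy of $\gr E$ is dense in a connected group $K$.

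Each $S_i$ induces a subsheaf $\gr S_i\subset f^*\gr E$ of the same rank and degree. The saturations of these subsheaves form a full flag. Since $\deg\xi=-\sum\deg S_i$, passing to this flag does not increase $h$. So we may assume that $E=\gr E$.

\emph{Step 2: an irreducible system that does not vanish on $Y$.} Let $G$ be the complexification of $K$. Let $z\in\Flag(E_x)$ be the image of a point of $Y$ over $x$, and let $O$ be a closed $G$-orbit in $\overline{Gz}$. As in Section 3, $O$ is the flag variety of $G$. By the Borel--Weil theorem, $H^0(O,n\xi)$ is irreducible of highest weight $n\lambda$, where $\lambda$ is strictly dominant. The restriction map
$$H^0(\Flag(E_x),n\xi)\longrightarrow H^0(O,n\xi)$$
is nonzero, and hence surjective. Taking $n=1$ shows that $\lambda$ belongs to a finite set independent of $Y$.

Put $n=\lceil(2D)^{1/N}\rceil$, and choose a $G$-submodule $W$ of $H^0(\Flag(E_x),n\xi)$ that maps isomorphically onto $H^0(O,n\xi)$. By Weyl's formula, $\dim W\ge(n+1)^N\ge2D$. The common zero locus of $W$ is closed and $G$-stable, and it does not contain $O$. So it does not contain $z$. Let $\cW\subset\pi_*\cO(n\xi)$ be the unitary flat subbundle defined by $W$. We have shown that the restriction map
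$$\cW\longrightarrow f_*\cO_Y(n\xi)$$
is nonzero. Its image $Q$ is a vector bundle of rank $\rho$, with $1\le\rho\le D\le\frac12\dim W$.

\emph{Step 3: two estimates for $\deg Q$.} Let $Q'$ be the maximal destabilizing subbundle of $f_*\cO_Y(n\xi)$. Then $f^*Q'$ is semistable and has a nonzero map to $\cO_Y(n\xi)$. So $\mu(Q')\le nh$, and
$$\deg Q\le\rho\,nh .$$

Let $\Pi$ be the orthogonal projection of $\cW$ onto the orthogonal complement of $\ker(\cW\to Q)$. Since $\cW$ is unitary flat, the Chern--Weil formula for subbundles \cite[Chapter V, Section 8]{Ko} gives $\deg Q=c'\int_X|\nabla\Pi|^2$. Here $c'>0$ is an absolute constant and we use the Hilbert--Schmidt norm. The trace free part $\Pi_0$ of $\Pi$ satisfies
$$\nabla\Pi_0=\nabla\Pi,\qquad|\Pi_0|^2=\rho\Bigl(1-\frac\rho{\dim W}\Bigr)\ge\frac\rho2 .$$
It is a section of the flat bundle associated with $\mathfrak{sl}(W)$. By Schur's lemma, $\mathfrak{sl}(W)$ is a representation of the semisimple group $K/Z(K)$ without invariants, and its weights have length $O(n)$. Applying \eqref{eq-gap} and Lemma \ref{lem-poincare} to a fixed generating set of $\pi_1(X)$, we get
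$$\deg Q\ge\frac{c''\rho}{\log^2(n+1)}$$
with $c''>0$ independent of $Y$. The two estimates give $h\ge c''/(n\log^2(n+1))$, as required. In the algebraic case $\kappa$ is independent of $n$, and the logarithm disappears.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm-sharp}]
The case $N=0$ is trivial, so let $N\ge1$. The class $\xi$ is a sum of $\nu$ of the classes $L_i$, with repetitions. So a $\frac1m$-approximation has $h\le\nu A^d/m$. By Proposition \ref{prop-lower}, its degree satisfies $D^{1/N}\log^2(D+1)\ge cm$ for some $c>0$. Either $D\ge m^N$, or $\log(D+1)=O(\log m)$. In both cases the stated bound follows. In the algebraic case we get $D\ge cm^\nu$ directly.

Bundles of the last kind exist for every $r$. Indeed, $\SU(r)$ has a dense subgroup generated by finitely many matrices with algebraic entries, and this subgroup is a quotient of the fundamental group of any curve of large genus. Pulling back to products gives examples in every dimension.
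\end{proof}

\section{Approximation of slopes}

In this section $k=\CC$, and we may assume that $H$ is very ample. We write $\mu=\mu_H(E)$. The following lemma refines the semistability statement in \cite[Proposition 5.1]{La3}.

\begin{lemma}\label{lem-subbundle}
If $E$ is $H$-approximable, then it is semistable, and every saturated subsheaf of slope $\mu$ is a subbundle.
\end{lemma}

\begin{proof}
Let $G\subset E$ be saturated of rank $t$, with $\mu_H(G)\ge\mu$. Let $\sigma:\det G\to\bigwedge^tE$ be the induced map. Take a splitting cover of degree $D$ that satisfies \eqref{eq-slope}. Then $f^*\bigwedge^tE$ is filtered by subbundles whose quotients are products $L_I$ of $t$ of the $L_i$. The smallest step that contains the image of $f^*\sigma$ gives a nonzero map $\bar\sigma:f^*\det G\to L_I$. Its divisor $\Gamma$ satisfies
$$0\le f_*\Gamma\cdot H^{d-1}\le tD\,(\mu-\mu_H(G)+\epsilon).$$
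Since $\epsilon$ is arbitrary, $\mu_H(G)=\mu$.

Suppose that $\sigma$ vanishes at a point $x$. Then $\bar\sigma$ vanishes on the scheme-theoretic fibre $f^{-1}(x)$. A local equation of $f_*\Gamma$ is the determinant of multiplication by $\bar\sigma$ on the free module $(f_*\cO_Y)_x$ of rank $D$, so it lies in $\mathfrak m_x^D$. Thus
$$D\le\operatorname{mult}_xf_*\Gamma\le f_*\Gamma\cdot H^{d-1}\le tD\epsilon,$$
which is false for $\epsilon<1/t$. So $\sigma$ vanishes nowhere. It then defines a section of the Grassmann bundle of $E$, and the corresponding subbundle is $G$.
\end{proof}

\begin{proposition}\label{prop-holonomy}
Let $V$ be an $H$-stable vector bundle. Assume that for every $\epsilon>0$ there are a finite cover $f:Y\to X$ by a smooth variety and a rank one subsheaf $M\subset f^*V$ with
$$c_1(M)\cdot f^*H^{d-1}\ge(\mu_H(V)-\epsilon)\deg f.$$
Then on some finite \'etale cover $V$ becomes a direct sum of projectively unitary flat bundles of the same slope.
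\end{proposition}

\begin{proof}
Fix a K\"ahler form $\omega$ in $c_1(H)$. By the theorem of Donaldson and Uhlenbeck--Yau \cite{UY}, $V$ has a Hermite--Einstein metric. Let $\nabla$ be its Chern connection and $\Theta$ the curvature. Let $\pi:P\to X$ be the bundle of lines in $V$, and let $\Pi\in C^\infty(P,\End\pi^*V)$ be the orthogonal projection onto the tautological line. The constants $C$ below do not depend on the cover.

Saturate $M$ and blow up $Y$ so that $M$ becomes a line subbundle. This does not decrease its degree against $f^*H^{d-1}$. We get a morphism $\sigma:Y\to P$, with $Y$ smooth and generically finite over $X$, and we write $\Pi$ also for $\sigma^*\Pi$. Norms are taken with respect to $f^*\omega$ on the dense open set where $f$ is \'etale. Let $\lambda$ be the probability measure on $Y$ proportional to $f^*\omega^d$. The Chern--Weil formula gives
\begin{equation}\label{eq-energy}
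\int_Y|\nabla\Pi|^2\,d\lambda\le C\epsilon .
\end{equation}
Let $\lambda_0$ be a weak limit of the measures $\sigma_*\lambda$ as $\epsilon\to0$, and let $\Lambda\subset P$ be its support. It is a nonempty closed set.

\emph{Step 1: $\Lambda$ is invariant under parallel transport.} Let $w$ be a smooth real vector field on $X$, let $\tilde w$ be its horizontal lift to $P$, and let $\varphi\in C^\infty(P)$. Stokes' theorem for the smooth form $(\varphi\circ\sigma)f^*(\iota_w\omega^d)$ gives
$$\int_Y\bigl(w(\varphi\circ\sigma)+(\varphi\circ\sigma)\dv w\bigr)\,d\lambda=0 .$$
The vertical part of $d\sigma$ is $\nabla\Pi$, so $|w(\varphi\circ\sigma)-(\tilde w\varphi)\circ\sigma|\le C|\nabla\Pi|$. By \eqref{eq-energy}, in the limit we get
$$\int_P(\tilde w\varphi+\varphi\dv w)\,d\lambda_0=0\qquad\text{for all }\varphi.$$
Let $\Phi_t$ be the flow of $\tilde w$, and let $J_t>0$ be the Jacobian of the flow of $w$. The functions $\psi_t=J_t\cdot(\varphi\circ\Phi_t)$ satisfy $\partial_t\psi_t=\tilde w\psi_t+\psi_t\dv w$. So $\int\psi_t\,d\lambda_0$ does not depend on $t$, and hence $\Phi_t(\Lambda)=\Lambda$. Every short regular arc in $X$ is an integral curve of some $w$, and $\Lambda$ is closed. This proves the claim.

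\emph{Step 2: the curvature preserves the lines in $\Lambda$.} On $Y$ we have $d^\nabla(\nabla\Pi)=[f^*\Theta,\Pi]$. Let $\Theta^\dagger$ be the $\End V$-valued $(2d-2)$-form on $X$ obtained from $\Theta$ by taking the Hodge star and the Hermitian adjoint. Put $\Xi=[\Pi,f^*\Theta^\dagger]$. This is a smooth form on $Y$, and $\tr([f^*\Theta,\Pi]\wedge\Xi)$ equals $|[f^*\Theta,\Pi]|^2$ times the volume form. Moreover $|d^\nabla\Xi|\le C(1+|\nabla\Pi|)$. Stokes' theorem for $\tr(\nabla\Pi\wedge\Xi)$ and \eqref{eq-energy} give
$$\int_Y|[f^*\Theta,\Pi]|^2\,d\lambda\le C\int_Y|\nabla\Pi|\,(1+|\nabla\Pi|)\,d\lambda\longrightarrow0 .$$
The integrand on the left is the pull-back of a continuous function on $P$, which must therefore vanish on $\Lambda$. So each line in $\Lambda_x$ is preserved by all curvature operators at $x$.

\emph{Step 3: the holonomy.} By Step 1, the lines in $\Lambda$ span a nonzero parallel subbundle of $V$. It is a holomorphic direct summand, so it equals $V$ by stability. By the Ambrose--Singer theorem, the holonomy algebra $\mathfrak h\subset\mathfrak u(V_x)$ is spanned by parallel transports of curvature operators. By Steps 1 and 2, it preserves every line in $\Lambda_x$. Hence $V_x$ is the orthogonal sum of the common eigenspaces of $\mathfrak h$.

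The holonomy group permutes these eigenspaces, and its identity component preserves each of them. So the permutation action factors through $\pi_1(X,x)$. On the corresponding finite \'etale cover, $V$ is a sum of parallel subbundles, and the curvature is scalar on each of them. These subbundles are projectively unitary flat. They have the same Einstein constant, and hence the same slope.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-converse}]
Let $E$ be $H$-approximable. By Lemma \ref{lem-subbundle}, it has a Jordan--H\"older filtration by subbundles, with stable quotients $V_1,\dots,V_n$ of slope $\mu$. On a splitting cover that satisfies \eqref{eq-slope}, this filtration induces subsheaves $\gr_jS_i\subset f^*V_j$. Fix $j$, and take the least $i$ such that $M=\gr_jS_i$ is nonzero. Then $M$ has rank one. All the $f^*V_{j'}$ are semistable, so
$$i(\mu-\epsilon)\le\frac{c_1(S_i)\cdot f^*H^{d-1}}{\deg f}\le\frac{c_1(M)\cdot f^*H^{d-1}}{\deg f}+(i-1)\mu .$$
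Thus Proposition \ref{prop-holonomy} applies to each $V_j$. A common \'etale cover gives the required filtration.

Conversely, let $V$ be projectively unitary flat of rank $t\ge2$. Then $V\langle-c_1(V)/t\rangle$ is nef. Theorem \ref{thm-all}, with $\delta=\epsilon H-c_1(V)/t$ and $\epsilon\to0$, shows that $V$ is $H$-approximable (this also follows from \cite[Corollary 4.2]{La3}). Finite pull-backs preserve projective flatness and normalized slopes. So we can apply this to the quotients of $g^*E$ one after another and compose the covers.
\end{proof}

We end with the example announced in the introduction. It shows that, unlike the conclusion of Theorem \ref{thm-main}, formula \eqref{eq-langer} does not characterize numerical flatness.

\begin{example}\label{example}
Let $T$ be an elliptic curve and $X'=\PP^1\times\PP^1\times T$. Let $\iota$ exchange the first two factors and translate $T$ by a point of order $2$. Then $g:X'\to X=X'/\iota$ is an \'etale double cover. Put $M=\cO(1,-1)$ and $E=g_*M$. Since $\iota^*M=M^{-1}$, we have $g^*E=M\oplus M^{-1}$, and $g_*c_1(M)$ is torsion. So \eqref{eq-langer} holds with $f_m=g$ and $\gamma_1=\gamma_2=0$. But $M$ is not nef, so $E$ is not numerically flat.
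\end{example}

\end{document}
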